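# Dirichlet problems of semilinear elliptic PDEs with integrable drift: a characterization of the approximable solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider semilinear elliptic equations in dimension $d\ge3$ with measurable coefficients and a divergence-free drift that is only integrable. We prove that a solution of the Dirichlet problem is a limit of solutions with smooth divergence-free drifts converging in $L^1$ if and only if it satisfies the local convex entropy inequalities. For Brownian motion with such a drift on the torus, the limits of smooth diffusions are exactly the stationary Markov solutions whose time reversal solves the equation with the opposite drift. A backward stochastic differential equation connects the two descriptions.

*AMS subject classifications:* 60H30; 35J25, 60J60.

*Keywords:* Dirichlet problems, singular drifts, entropy solutions, time reversal, backward stochastic differential equations, martingale representation.

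## 1. Introduction

The subject of this paper is the boundary value problem

$$
\mathcal Au+\beta\cdot\nabla u=-f(x,u,\nabla u)\ \text{ in }D,\qquad u=\varphi\ \text{ on }\partial D,\tag{1.1}
$$

in a bounded Lipschitz domain $D\subset\mathbb R^d$, $d\ge3$. Here

$$
\mathcal Au=\tfrac12\operatorname{div}(a\nabla u)+b\cdot\nabla u-\operatorname{div}(\hat bu)+qu,
$$

the matrix $a$ is symmetric, bounded, measurable and uniformly elliptic, and $|b|^2,|\hat b|^2,q\in L^p$ for some $p>d/2$. Of the field $\beta$ we assume only that $\beta\in L^1$ and $\operatorname{div}\beta=0$.

For $\beta=0$, Chen and Zhang [4] represented the solution of the linear problem by means of time reversal. Zhang [22] treated semilinear problems using a martingale representation theorem, backward stochastic differential equations (BSDEs) and an $h$-transform. In that theory the underlying diffusion and the solution are unique. Neither uniqueness can be expected when $\beta$ is merely integrable, so one has to decide which solutions are meaningful.

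The usual choice, due to Zhikov [23], is to replace $\beta$ by bounded divergence-free fields $\beta_n\to\beta$ and to call the limits of the corresponding solutions *approximation solutions*. For the linear equation he proved uniqueness when $\beta\in L^2$. He also found a weak solution that violates the energy inequality and hence is not an approximation solution.

Later work gives further conditions for uniqueness, both for the elliptic equation [6, 14, 21] and for the stochastic equation [11, 12]. It also gives further examples of nonuniqueness [6, 17]. Without diffusion, smoothing is known not to select a solution [5, 8]. To our knowledge, no intrinsic description of the approximation solutions has been available. Cieślak and Ożański [6] record as open the question whether the energy inequality is such a description. For equations in nondivergence form the analogous problem was solved by Jensen [13]: the limits of solutions with smooth coefficients are the viscosity solutions.

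We prove that the approximation solutions of (1.1), for approximation in $L^1$, are exactly its *entropy solutions* (Theorem 4.2). The notion is modelled on that of Kružkov [15]. For the equation $\frac12\Delta u+\beta\cdot\nabla u=-f$, it asks that

$$
\tfrac12\Delta S(u)+\operatorname{div}(\beta S(u))+S'(u)f\ \ge\ \tfrac12S''(u)|\nabla u|^2
$$

for all convex $S$, in a form valid up to the boundary.

The probabilistic counterpart concerns the equation

$$
dX_t=\beta(X_t)\,dt+dW_t\tag{1.2}
$$

on the torus. A stationary solution with uniform marginals is a limit of smooth incompressible diffusions if and only if it is Markov and its time reversal solves (1.2) with $-\beta$ (Theorem 5.3). A link between the Markov property and entropy conditions also appears in the work of Pitcho [18], on transport by fields that are singular at countably many times.

The main difficulty is to construct the approximating drifts, since mollification need not produce a prescribed solution. After the preliminaries of Section 2, we do this in Section 3 in two steps. First, the entropy inequalities imply that the error caused by mollifying $\beta$ can be cancelled by a jump operator of small transport cost. This step combines cyclical monotonicity, as used by Rockafellar [19] and Brenier [2], with a fixed point argument. Second, such a jump operator is realized by a divergence-free drift whose $L^1$ norm is bounded by a constant times the cost. This step uses thin tubes, in the spirit of the conducting fibres that produce nonlocal limits of symmetric forms in [3].

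Section 4 treats the linear and then the semilinear problem. Section 5 characterizes the limit diffusions and represents the entropy solutions by BSDEs. It ends with examples showing that even the energy identity does not imply approximability, and that the martingale representation theorem can fail.

We do not prove that the entropy condition is sufficient for approximation in $L^s$ with $s>1$, although it remains necessary. The probabilistic results are proved for $\mathcal A=\frac12\Delta$.

## 2. Preliminaries

Throughout, $d\ge3$ and $D$ is a bounded connected Lipschitz domain. In Sections 2, 3 and 4.1 we also allow $D=\mathbb T=\mathbb R^d/\mathbb Z^d$, with $\partial D=\emptyset$. The field $\beta$ is integrable and divergence-free in a neighbourhood of $\bar D$. We write $\mathcal S$ for the set of bounded divergence-free fields on $D$, and $\rho_s$ for a standard mollifier supported in $B(0,s)$. Put

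$$
A=\tfrac12a,\qquad L_0=\operatorname{div}(A\nabla),\qquad \mathcal E(v,w)=\int_DA\nabla v\cdot\nabla w\,dx .
$$

Functions may take values in $\mathbb R^m$, in which case operators act on each component. Let

$$
H=W_0^{1,2}(D;\mathbb R^m),\qquad H_b=H\cap L^\infty,\qquad \mathcal X=H^*+L^1,
$$

with the usual norms of an intersection and a sum. The dual of $\mathcal X$ is $H_b$. For $F\in\mathcal X$,

$$
w\mapsto\langle F,w\rangle\ \text{ is continuous in the }L^2\text{ norm on bounded subsets of }H_b.\tag{2.1}
$$

**Definition 2.1.** An *entropy* is a smooth function $\Phi(x,z)$ on $\bar D\times\mathbb R^m$ that is convex in $z$ and satisfies $\Phi(x,0)=0$ for all $x$ and $\nabla_z\Phi(x,0)=0$ for $x\in\partial D$. A pair $(v,F)\in H_b\times\mathcal X$ is *dissipative* if, for every entropy,

$$
\mathcal E(v,w)+\int_D\beta\cdot(\nabla_x\Phi)(x,v)\,dx\le\langle F,w\rangle,\qquad w=\nabla_z\Phi(\cdot,v).\tag{2.2}
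$$

The entropies $\pm\psi(x)\cdot z$, with $\psi\in C_c^\infty(D)$, show that a dissipative pair solves $L_0v+\operatorname{div}(\beta v)=-F$ weakly. Since $\Phi(\cdot,v)\in W_0^{1,2}(D)$, the chain rule gives, for $\beta'\in\mathcal S$,

$$
\int_D(\beta'\cdot\nabla v)\cdot\nabla_z\Phi(x,v)\,dx=-\int_D\beta'\cdot(\nabla_x\Phi)(x,v)\,dx.\tag{2.3}
$$

Thus, for a bounded drift, every bounded weak solution satisfies (2.2) with equality.

For $\beta'\in\mathcal S$ and $R\in H^*$, let $G^{\beta'}R\in H$ be the solution of $e-L_0e-\beta'\cdot\nabla e=R$.

**Lemma 2.2.** *With $C$ independent of $\beta'$,*

$$
\|G^{\beta'}R\|_H\le C\|R\|_{H^*},\qquad\|G^{\beta'}R\|_{W^{1,1}}\le C\|R\|_{\mathcal X}.
$$

*In particular, $G^{\beta'}$ extends continuously to $\mathcal X$.*

*Proof.* We may take $m=1$. The first bound is the energy estimate. For the second, it remains to treat $R\in H^*\cap L^1$ with $\|R\|_1\le1$, and we follow [1]. Testing with the truncation $e_t=(-t)\vee e\wedge t$ removes the drift and gives $\|e_t\|_H^2\le Ct$. By the Sobolev inequality,

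$$
|\{|e|>t\}|\le Ct^{-d/(d-2)},\qquad|\{|\nabla e|>s\}|\le Cts^{-2}+Ct^{-d/(d-2)}.
$$

With $t=s^{(d-2)/(d-1)}$ the last bound is $Cs^{-d/(d-1)}$. Both tails are integrable at infinity. ∎

We use the following three classical results.

**(F.1)** [16] Extend $a$ to $\mathbb R^d$. The fundamental solution $\Gamma$ of $-L_0$ with pole $o$ is continuous and locally $W^{1,2}$ away from $o$, and is comparable to $|x-o|^{2-d}$. It satisfies $\int A\nabla\Gamma\cdot\nabla\phi=\phi(o)$ for compactly supported $\phi\in W^{1,2}$ that are constant near $o$. By Caccioppoli's inequality, $\int_{B(o,r)}|\nabla\Gamma|\le Cr$.

**(F.2)** [9, Section III.3] Let $U$ be a ball of radius $r$ or a shell $\{r/2<|x-o|<r\}$, and let $h\in L^2(U)$ have integral zero. Bogovskiĭ's formula gives $\xi\in L^2$, vanishing outside $U$, with $\operatorname{div}\xi=h$ in $\mathbb R^d$. Its kernel is $O(|x-y|^{1-d})$, so $\|\xi\|_1\le Cr\|h\|_1$.

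**(F.3)** [10] A set-valued map of a nonempty compact convex subset of a Hilbert space into itself has a fixed point, provided it has closed graph and nonempty convex values.

## 3. Construction of drifts

A *cycle* $\gamma$ consists of points $x_1,\dots,x_n$, with $x_{n+1}=x_1$, and a closed cube $Q$ centred at $0$, such that $Q_i=x_i+Q\subset D$. Put

$$
K_\gamma v(x)=\sum_{i=1}^n1_{Q_i}(x)\big(v(x+x_{i+1}-x_i)-v(x)\big),\qquad|\gamma|=|Q|\sum_{i=1}^n|x_{i+1}-x_i|.
$$

An *exchange operator* is a finite sum $K=\sum c_\gamma K_\gamma$ with $c_\gamma>0$, where the empty sum is allowed. Its *cost*, which refers to this representation, is $\operatorname{cost}K=\sum c_\gamma|\gamma|$. Such a $K$ generates a jump process that preserves Lebesgue measure.

### 3.1. A duality argument

In this subsection, $v\in H_b$, $g\in\mathcal X$ and $\eta>0$ satisfy

$$
\langle g,\nabla_z\Phi(\cdot,v)\rangle\ge-\eta\,\|(\nabla_x\Phi)(\cdot,v)\|_\infty\quad\text{for every entropy }\Phi.\tag{3.1}
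$$

**Lemma 3.1.** *Let $\Psi:\bar D\times\mathbb R^m\to\mathbb R$ be $\Lambda$-Lipschitz in $x$, and convex and differentiable in $z$. Suppose that $|\nabla_z\Psi|\le1$, that $\nabla_z\Psi$ is $\varepsilon^{-1}$-Lipschitz in $z$, and that $w=\nabla_z\Psi(\cdot,v)\in H$. Then $\langle g,w\rangle\ge-C_1\eta\Lambda$, where $C_1>0$ depends only on $d$.*

*Proof.* Subtracting $\Psi(x,0)$, which at most doubles $\Lambda$, we may assume $\Psi(x,0)=0$. By convexity, $\nabla_z\Psi$ is jointly continuous. Moreover $|\nabla_z\Psi(\cdot,0)|\le|w|+|v|/\varepsilon$, and the right side has zero trace. Hence $\nabla_z\Psi(\cdot,0)=0$ on $\partial D$.

Take a smooth partition of unity $(\phi_j)$ with $|\nabla\phi_j|\le C/h$, subordinate to the cubes $Q_j$ of side $2h$ that are centred on $h\mathbb Z^d$ and meet $\bar D$. Put $U=(v,w)$, extended by zero.

If $\bar Q_j\subset D$, the Poincaré inequality and averaging give a point $x_j\in Q_j$ with $w(x_j)=\nabla_z\Psi(x_j,v(x_j))$ and

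$$
\int_{Q_j}|U-U(x_j)|^2\le Ch^2\int_{2Q_j}|\nabla U|^2.\tag{3.2}
$$

Otherwise choose $x_j\in\bar Q_j\cap\partial D$ and put $U(x_j)=0$. Both properties hold again, the second because a fixed fraction of $2Q_j$ lies outside $D$.

Let $\Phi_h(x,z)=\sum\phi_j(x)\Psi(x_j,z)$ and $w_h=\nabla_z\Phi_h(\cdot,v)$. Since $\sum\nabla\phi_j=0$, we have $|\nabla_x\Phi_h|\le C_1\Lambda$. On $Q_j\cap D$,

$$
|\nabla_z\Psi(x_j,v)-w|\le\varepsilon^{-1}|v-v(x_j)|+|w-w(x_j)|.
$$

Using (3.2) and $\sum\nabla\phi_j=0$ again, we obtain $\|w_h-w\|_2\le C_\varepsilon h\|\nabla U\|_2$ and $\|\nabla w_h\|_2\le C_\varepsilon\|\nabla U\|_2$. Also $|w_h|\le1$.

For fixed $h$, mollify each $\Psi(x_j,\cdot)$ and subtract an affine function so as to restore its value and gradient at $0$. This produces entropies that converge to $\Phi_h$ locally in $C^1$, and whose $z$-gradients are locally Lipschitz in $(x,z)$, uniformly in the mollification. By (2.1) and (3.1), $\langle g,w_h\rangle\ge-C_1\eta\Lambda$. Now let $h\to0$ and use (2.1) once more. ∎

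**Theorem 3.2.** *Assume (3.1). For every $\varepsilon>0$ there are $\tilde v\in H_b$ and an exchange operator $K$ such that*

$$
\|\tilde v-v\|_H\le\varepsilon,\qquad\operatorname{cost}K\le C_1\eta,\qquad\|K\tilde v+g\|_{\mathcal X}\le\varepsilon.
$$

*Proof.* Let $\mathcal B$ be the closed unit ball of $H_b$. It is convex, and compact in $L^2$. Define

$$
\Lambda(\tilde v,w)=\sup\{\langle K\tilde v,w\rangle:\operatorname{cost}K\le1\}\in[0,\infty].
$$

This function is convex in $w$ and lower semicontinuous on $L^2\times L^2$. For $w'\in\mathcal B$ put

$$
T(w')=\{w\in\mathcal B:\ \langle g,w\rangle+C_1\eta\,\Lambda(v-\varepsilon w',w)\le-\varepsilon\}.
$$

The map $T$ has convex values, and its graph is closed by (2.1).

Suppose the theorem is false. Then, for each $w'\in\mathcal B$, the distance from $-g$ to the convex set $\{K(v-\varepsilon w'):\operatorname{cost}K\le C_1\eta\}$ is at least $\varepsilon$. By the Hahn–Banach theorem, $T(w')$ is nonempty. By (F.3) there is $w\in T(w)$. With $\tilde v=v-\varepsilon w$ and $\Lambda=\Lambda(\tilde v,w)$, we have $\Lambda<\infty$ and

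$$
\langle g,w\rangle\le-C_1\eta\Lambda-\varepsilon.\tag{3.3}
$$

Let $E\subset D$ be the set of common Lebesgue points of $\tilde v$ and $w$. Shrinking the cube in the inequality $\langle K_\gamma\tilde v,w\rangle\le\Lambda|\gamma|$ gives

$$
\sum_i\Big[w(x_i)\cdot\big(\tilde v(x_{i+1})-\tilde v(x_i)\big)-\Lambda|x_{i+1}-x_i|\Big]\le0\tag{3.4}
$$

for every closed chain of points of $E$.

Fix $x_0\in E$ and define

$$
\Phi(x,z)=\sup\sum_{i=0}^n\Big[w(x_i)\cdot(z_{i+1}-z_i)-\Lambda|x_{i+1}-x_i|\Big].
$$

The supremum runs over $n\ge0$ and $x_1,\dots,x_n\in E$, with $z_i=\tilde v(x_i)$ for $i\le n$ and $(x_{n+1},z_{n+1})=(x,z)$. Each sum is affine and $1$-Lipschitz in $z$, and $\Lambda$-Lipschitz in $x$. By (3.4) it is nonpositive at $(x_0,z_0)$. So $\Phi$ is finite, convex in $z$, and has the same Lipschitz bounds. Appending a point $x\in E$ to a chain shows that

$$
\Phi(x,z)\ge\Phi(x,\tilde v(x))+w(x)\cdot(z-\tilde v(x)).\tag{3.5}
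$$

Consider the Moreau envelope

$$
\Psi(x,z)=\inf_y\Big\{\Phi(x,y)+\frac{|z-y|^2}{2\varepsilon}\Big\}.
$$

It has the convexity and Lipschitz properties required in Lemma 3.1. For $x\in E$ and $z=v(x)=\tilde v(x)+\varepsilon w(x)$, inequality (3.5) shows that the infimum is attained at $y=\tilde v(x)$. Therefore $\nabla_z\Psi(x,v(x))=w(x)$. Lemma 3.1 now contradicts (3.3). ∎

### 3.2. A local construction

The next lemma describes a cell that draws particles into its centre at total rate $J$.

**Lemma 3.3.** *Let $B=B(o,r)\subset D$, $|y-o|=3r/4$, $J>0$ and $0<\theta<1$. There are a function $\chi\in W^{1,2}$ and a probability density $\mu$ on $B$ with the following properties. We have $0\le\chi\le1$, $\chi=1$ near $o$, $\chi=0$ outside $B(o,r/4)$, and, for smooth $\phi$,*

$$
\|\nabla\chi\|_2^2\le CJ,\qquad\Big|\int\phi\mu-\frac1{|B|}\int_B\phi\Big|\le Cr^{1-d/2}\|\nabla\phi\|_{L^2(B)}.\tag{3.6}
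$$

*For all sufficiently small $s$ there is a field $\xi\in L^2$, vanishing outside $B$, with*

$$
\operatorname{div}\xi=J\rho_s(\cdot-y)-J\rho_s(\cdot-o),\qquad\|\xi\|_1\le CJr,\qquad\|L_0\chi+\xi\cdot\nabla\chi-J\mu\|_1\le\theta J.\tag{3.7}
$$

*The constant $C$ depends only on $d$ and the ellipticity bounds.*

*Proof.* Let $\Gamma$ be as in (F.1), and put $e=A\nabla\Gamma\cdot\nabla\Gamma$. Testing with functions of $\Gamma$ gives

$$
\int h(\Gamma)\,e\,dx=\int_0^\infty h(t)\,dt\qquad(h\ge0).\tag{3.8}
$$

Choose $t_0=Cr^{2-d}$ so that $\{\Gamma\ge t_0\}\subset B(o,r/4)$. For large $T$, let $\omega$ be the continuous function that vanishes outside $[t_0,T]$, equals $1$ on $[2t_0,T-1]$, and is affine on the two remaining intervals. Put

$$
\pi(t)=c\exp(-Jt)\,\omega(t),\qquad\chi=\int_0^\Gamma\pi(t)\,dt,
$$

where $c$ is determined by $\int\pi=1$. Then

$$
L_0\chi+JA\nabla\Gamma\cdot\nabla\chi=(\pi'+J\pi)(\Gamma)\,e,\qquad\pi'+J\pi=c\exp(-Jt)\,\omega'.
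$$

The constant $c$ decreases with $T$. Hence the negative part of $\pi'+J\pi$ has integral $\delta\le\theta J/2$ once $T$ is large. The total integral is $J$, so the positive part equals $(J+\delta)h$ for a probability density $h$ on $[t_0,2t_0]$.

By (3.8), $\mu=h(\Gamma)e$ is a probability density, and

$$
\|L_0\chi+JA\nabla\Gamma\cdot\nabla\chi-J\mu\|_1\le2\delta,\qquad\mathcal E(\chi,\chi)=\int\pi^2\le\sup\pi\le J+\delta.
$$

Furthermore $\mu=-L_0\Theta(\Gamma)$ in $\mathbb R^d$, where $\Theta(t)=\int(t\wedge t')h(t')\,dt'$. By (3.8), the energy of $\Theta(\Gamma)$ is $\int\Theta'^2\le2t_0$. So $|\int\phi\mu|\le Cr^{1-d/2}\|\nabla\phi\|_2$ for compactly supported $\phi$. A cutoff and the Poincaré inequality give (3.6).

Choose $r'<r/4$ such that $\chi=1$ on $B(o,r')$. For $t\in\{r,r'\}$, let $\kappa_t$ be a smooth cutoff that is supported in $B(o,t)$, equals $1$ on $B(o,t/2)$, and satisfies $|\nabla\kappa_t|\le C/t$. The field $J(\kappa_r-\kappa_{r'})A\nabla\Gamma$ equals $JA\nabla\Gamma$ wherever $\nabla\chi\ne0$. Its divergence is

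$$
JA\nabla\Gamma\cdot\nabla\kappa_r-JA\nabla\Gamma\cdot\nabla\kappa_{r'}.
$$

By (F.1), each of the functions $JA\nabla\Gamma\cdot\nabla\kappa_t$ has integral $J$ and $L^1$ norm at most $CJ$. Apply (F.2) in the shell $\{r/2<|x-o|<r\}$ and in the ball $B(o,r')$, to replace these two functions by $J\rho_s(\cdot-y)$ and $J\rho_s(\cdot-o)$. Since $\chi$ is constant on both sets, the corrected field satisfies (3.7). ∎

### 3.3. Realization of exchange operators

**Theorem 3.4.** *There is $C_2=C_2(D)$ with the following property. For every $v\in H_b$, every exchange operator $K$ and every $\delta>0$, there are $v'\in H_b$ and a divergence-free field $\xi\in C_c^\infty(D)$ such that*

$$
\|\xi\|_1\le C_2\operatorname{cost}K+\delta,\qquad\|v'-v\|_{W^{1,1}}\le\delta,\qquad\|L_0(v'-v)+\xi\cdot\nabla v'-Kv\|_{\mathcal X}\le\delta.
$$

*Proof.* By density we may assume $v\in C_c^\infty(D)$. We will choose first $\theta$ and then $\ell$ small. Constants $C$ may depend on $v$ and $K$, but not on $\theta$ or $\ell$.

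*Step 1: the cells.* Divide the cube of each cycle into $\ell^{-d}$ equal cubes, where $1/\ell$ is an integer. This splits each cycle into small cycles, and changes neither $K$ nor its cost.

Label the small cubes, with multiplicity, as $Q_j$. Let $j^+$ be the successor of $j$ in its cycle, let $c_j$ be the coefficient of that cycle, and put $J_j=c_j|Q_j|$. Thus $J_{j^+}=J_j\le C\ell^d$, and there are at most $C\ell^{-d}$ indices.

Each $Q_j$ has side comparable to $\ell$ and meets at most $C$ other cubes. For small $\theta$ and $r=\theta\ell$, we can therefore choose pairwise disjoint balls $B(o_j,2r)\subset Q_j$.

Put $z_j=v(o_j)$. Using cutoffs in these balls, change $v$ into a function $v_1$ that equals $z_j$ on $B_j=B(o_j,r)$. The change has gradient at most $C$, and its support has measure at most $C\theta^d$. So $\|v_1-v\|_H\le C\theta^{d/2}$.

Apply Lemma 3.3 in each $B_j$ with flux $J_j$, obtaining $y_j,\chi_j,\mu_j$ and $\xi_j$. The common parameter $s$ is fixed in Step 2. Let

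$$
v_2=v_1+\sum_j(z_{j^+}-z_j)\chi_j.
$$

By (3.6), $v_2-v_1$ is bounded in $H$. Its support has measure at most $C\theta^d$, so $\|v_2-v\|_{W^{1,1}}\le C\theta^{d/2}$. By (3.7),

$$
\Big\|L_0(v_2-v_1)+\sum_j\xi_j\cdot\nabla v_2-\sum_j(z_{j^+}-z_j)J_j\mu_j\Big\|_1\le C\theta.
$$

For a test function $\phi$, (3.6) and the Poincaré inequality on $Q_j$ give

$$
\sum_jJ_j\Big|\int\phi\mu_j-\frac1{|Q_j|}\int_{Q_j}\phi\Big|\le C_\theta\,\ell^{1+d/2}\sum_j\|\nabla\phi\|_{L^2(Q_j)}\le C_\theta\,\ell\,\|\nabla\phi\|_2.
$$

Also, $\sum_j(z_{j^+}-z_j)c_j1_{Q_j}$ is within $C\ell$ of $Kv$ in $L^1$. Altogether,

$$
\Big\|L_0(v_2-v)+\sum_j\xi_j\cdot\nabla v_2-Kv\Big\|_{\mathcal X}\le C\theta+C_\theta\ell.\tag{3.9}
$$

*Step 2: the tubes.* The field $\sum\xi_j$ has a sink at $o_j$ and a source of the same strength at $y_{j^+}$. Near both points $v_2$ equals the constant $z_{j^+}$.

Join these two points by a polygonal arc $\Sigma_j\subset D$ of length $|\Sigma_j|\le C_2|o_j-y_{j^+}|$. This is possible in a connected Lipschitz domain and on the torus. Since $d\ge3$, a small perturbation makes the arcs pairwise disjoint. We have

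$$
\sum_jJ_j|\Sigma_j|\le C_2\operatorname{cost}K+C\ell.
$$

Fix $s\le\ell$ small enough for Lemma 3.3 and for two further requirements. The closed $s$-neighbourhoods of the arcs must be disjoint and contained in $D$. Also, $v_2$ must equal $z_{j^+}$ on the $s$-balls about the endpoints of $\Sigma_j$. This fixes the fields $\xi_j\in L^2$.

Segments have capacity zero when $d\ge3$. So there are smooth functions $0\le\zeta_j\le1$, supported in these neighbourhoods and equal to $1$ near $\Sigma_j$, with arbitrarily small $W^{1,2}$ norm. Put

$$
v'=v_2+\sum_j\zeta_j(z_{j^+}-v_2).
$$

Since $v_2$ is bounded, $v'\to v_2$ in $H$ as these norms tend to zero. Then also $\sum\xi_j\cdot\nabla(v'-v_2)\to0$ in $L^1$. Fix the $\zeta_j$ so that the estimates of Step 1 hold with $v'$ in place of $v_2$.

For some $s'<s$, the function $v'$ is constant on the union $U_j$ of the two $s$-balls and the $s'$-neighbourhood of $\Sigma_j$. The vector line integral $J_j\int_{\Sigma_j}\rho_{s'}(\cdot-y)\,dy$ has $L^1$ norm at most $J_j|\Sigma_j|$ and divergence $J_j\rho_{s'}(\cdot-o_j)-J_j\rho_{s'}(\cdot-y_{j^+})$. Correcting it by (F.2) in the two balls, we obtain $\xi_j'\in L^2$, vanishing outside $U_j$, with

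$$
\operatorname{div}\xi_j'=J_j\rho_s(\cdot-o_j)-J_j\rho_s(\cdot-y_{j^+}),\qquad\|\xi'_j\|_1\le J_j(|\Sigma_j|+Cs),\qquad\xi_j'\cdot\nabla v'=0.
$$

Because $J_{j^+}=J_j$, the field $\xi=\sum(\xi_j+\xi_j')$ is divergence-free. It belongs to $L^2$, has compact support in $D$, and satisfies $\|\xi\|_1\le C_2\operatorname{cost}K+C\ell$. Mollifying $\xi$ does not increase its $L^1$ norm, and changes $\xi\cdot\nabla v'$ arbitrarily little in $L^1$. The theorem follows from (3.9). ∎

## 4. Elliptic PDEs with integrable drift

### 4.1. Linear case

**Theorem 4.1.** *Let $(v,F)$ be dissipative. There are divergence-free fields $\xi_n\in C_c^\infty(D)$ with $\|\xi_n\|_1\to0$ such that, for $\beta_n=\beta*\rho_{1/n}+\xi_n$,*

$$
G^{\beta_n}(v+F)\to v\quad\text{in }W^{1,1}(D).
$$

*Proof.* Fix a large $n$. Put $\beta'=\beta*\rho_{1/n}$ and $g=F+L_0v+\beta'\cdot\nabla v$. By (2.2) and (2.3),

$$
\langle g,\nabla_z\Phi(\cdot,v)\rangle\ge\int_D(\beta-\beta')\cdot(\nabla_x\Phi)(x,v)\,dx.
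$$

So (3.1) holds with $\eta=\|\beta-\beta'\|_{L^1(D)}+1/n$.

Take $\tilde v$ and $K$ from Theorem 3.2. Apply Theorem 3.4 to them with $\delta=\varepsilon$, obtaining $v_n$ and $\xi_n$. Then $\|\xi_n\|_1\le C_1C_2\eta+\varepsilon$ and $\|v_n-v\|_{W^{1,1}}\le C\varepsilon$. Moreover,

$$
\begin{aligned}
L_0v_n+\beta_n\cdot\nabla v_n+F={}&\big[L_0(v_n-\tilde v)+\xi_n\cdot\nabla v_n-K\tilde v\big]+\big[K\tilde v+g\big]\\
&+L_0(\tilde v-v)+\beta'\cdot\nabla(v_n-v).
\end{aligned}
$$

The right side has $\mathcal X$ norm at most $C\varepsilon(1+\|\beta'\|_\infty)$. Choose $\varepsilon$ so that $\varepsilon(1+\|\beta'\|_\infty)\le1/n$. Then $v_n-L_0v_n-\beta_n\cdot\nabla v_n\to v+F$ in $\mathcal X$, and Lemma 2.2 completes the proof. ∎

### 4.2. Semilinear case

Now let $m=1$ and $D\subset\mathbb R^d$. Put

$$
\mathcal N(u)=b\cdot\nabla u-\operatorname{div}(\hat bu)+qu+f(\cdot,u,\nabla u).
$$

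We impose two conditions.

**(H.1)** The function $\varphi$ is Lipschitz, and $f$ is measurable in $x$ and continuous in $(y,z)$. For some $p>d/2$ and some function $k\ge0$, we have $|b|^2,|\hat b|^2,q,k\in L^p(D)$ and

$$
|f(x,y,z)|\le k(x)(1+|y|)+k(x)^{1/2}|z|.
$$

**(H.2)** There is $c>0$ such that, for $u_1,u_2\in\varphi+H$ and $e=u_1-u_2$,

$$
\mathcal E(e,e)-\langle\mathcal N(u_1)-\mathcal N(u_2),e\rangle\ge c\|e\|_H^2.
$$

Condition (H.2) holds if $\mathcal A=L_0$ and $f=f(x)$. It also holds if $f$ is Lipschitz in $z$ and $y\mapsto f(x,y,z)+k_1y$ is nonincreasing for a sufficiently large constant $k_1$.

Under (H.1), the Sobolev and Rellich theorems show that on bounded subsets of $W^{1,2}$ the product $\hat bu$ ranges over a relatively compact subset of $L^2$. The other terms of $\mathcal N(u)$ stay bounded in some $L^s$ with $s>2d/(d+2)$, and this space embeds compactly in $H^*$. Hence:

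**(N)** If $(u_n)$ is bounded in $W^{1,2}$, then $(\mathcal N(u_n))$ is relatively compact in $H^*$. If also $u_n\to u$ in $W^{1,1}$, then $\mathcal N(u_n)\to\mathcal N(u)$ in $H^*$.

By the Browder–Minty theorem, problem (1.1) with a drift $\beta'\in\mathcal S$ has a unique weak solution $u^{\beta'}\in\varphi+H$. We call $u\in\varphi+H_b$ an *entropy solution* of (1.1) if the pair

$$
v=u-\varphi,\qquad F=\mathcal N(u)+L_0\varphi+\beta\cdot\nabla\varphi\tag{4.1}
$$

is dissipative. The following is our main result.

**Theorem 4.2.** *Assume (H.1) and (H.2).*

*(i) If $\beta_n\in\mathcal S$ and $\beta_n\to\beta$ in $L^1(D)$, then $(u^{\beta_n})$ is bounded in $W^{1,2}\cap L^\infty$ and relatively compact in $W^{1,1}$. Every limit point is an entropy solution.*

*(ii) Every entropy solution is the $W^{1,1}$ limit of $u^{\beta_n}$ for some smooth divergence-free fields $\beta_n\to\beta$ in $L^1(D)$. These fields can be taken of the form given in Theorem 4.1.*

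*In particular, all approximations converge to a common limit if and only if there is exactly one entropy solution.*

*Proof.* (i) Write $u_n=u^{\beta_n}=\varphi+v_n$. The maximum estimate for subcritical coefficients [20] gives $\|u_n\|_\infty\le C(1+\|u_n\|_2)$. Its proof tests the equation with $(\pm u_n-t)^+$, where $t\ge\sup_D|\varphi|$. The term $\beta_n\cdot\nabla u_n$ vanishes against these functions, so $C$ does not depend on $n$. By (H.2),

$$
c\|v_n\|_H^2\le\langle\mathcal N(\varphi)+L_0\varphi+\beta_n\cdot\nabla\varphi,v_n\rangle\le C(\|v_n\|_H+\|v_n\|_\infty)\le C(1+\|v_n\|_H).
$$

This proves the bounds. Along a subsequence, $u_n\to u$ weakly in $W^{1,2}$ and almost everywhere, $\mathcal N(u_n)$ converges in $H^*$, and $\beta_nu_n\to\beta u$ in $L^1$. The equation then gives, for $e_n=u_n-u$ and every Lipschitz $\psi$ vanishing off $D$,

$$
|\mathcal E(e_n,\psi)|\le\delta_n\|\nabla\psi\|_\infty,\qquad\delta_n\to0.\tag{4.2}
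$$

We deduce convergence of the gradients by Lipschitz truncation (see [7] and [21, Section 5]). Let $M_n$ be the maximal function of $|\nabla e_n|$. For each $t>0$ there is an admissible $\psi$ with $\|\nabla\psi\|_\infty\le Ct$ and $\psi=e_n$ almost everywhere on $\{M_n\le t\}$. By (4.2),

$$
\int_{\{M_n\le t\}}|\nabla e_n|^2\le Ct\int_{\{M_n>t\}}|\nabla e_n|+Ct\delta_n.
$$

The sum of $t\int_{\{M_n>t\}}|\nabla e_n|$ over dyadic $t$ is at most $2\int M_n|\nabla e_n|\le C$. For any $j$, some dyadic $t\in[2^j,4^j]$ therefore makes this term at most $C/j$. With that choice,

$$
\|\nabla e_n\|_1\le C(j^{-1}+4^j\delta_n)^{1/2}+C2^{-j}.
$$

Letting $n\to\infty$ and then $j\to\infty$ shows that $u_n\to u$ in $W^{1,1}$.

Define $F_n$ by (4.1) with $u_n$ and $\beta_n$. By (N), $F_n\to F$ in $\mathcal X$. By (2.3), the pair $(v_n,F_n)$ satisfies (2.2) for the drift $\beta_n$, with equality. The term

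$$
\int\Phi_{zz}(x,v_n)A\nabla v_n\cdot\nabla v_n
$$

is lower semicontinuous by Fatou's lemma. All other terms converge, by (2.1) and dominated convergence. Hence $u$ is an entropy solution.

(ii) Take $\beta_n$ from Theorem 4.1, applied to the pair (4.1). Let $\tilde u_n\in\varphi+H$ solve

$$
\tilde u_n-L_0\tilde u_n-\beta_n\cdot\nabla\tilde u_n=u+\mathcal N(u).
$$

Then $\tilde u_n-\varphi=G^{\beta_n}(v+F+(\beta_n-\beta)\cdot\nabla\varphi)$. So $\tilde u_n\to u$ in $W^{1,1}$.

The sequence $(\tilde u_n)$ is also bounded in $W^{1,2}$. Indeed, $\tilde u_n=G^{\beta_n}(u+\mathcal N(u))+h_n$, where $h_n\in\varphi+H$ solves the homogeneous equation. The first term is bounded by Lemma 2.2. The maximum principle gives $|h_n|\le\sup_D|\varphi|$, and testing with $h_n-\varphi$ then bounds $h_n$ in $W^{1,2}$.

Subtract the equations for $u^{\beta_n}$ and $\tilde u_n$, and test with the difference of these functions. By (H.2) and (N),

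$$
c\|u^{\beta_n}-\tilde u_n\|_H\le\|\mathcal N(\tilde u_n)-\mathcal N(u)+\tilde u_n-u\|_{H^*}\to0.\qquad∎
$$

## 5. Diffusions and backward SDEs with integrable drift

In this section $\mathcal A=L_0=\frac12\Delta$, and $\beta\in L^1(\mathbb T)$ is divergence-free. Put $L=\frac12\Delta+\beta\cdot\nabla$ and $L^*=\frac12\Delta-\beta\cdot\nabla$. Let $X$ be the coordinate process on $C([0,\infty);\mathbb T)$, with increments lifted to $\mathbb R^d$.

### 5.1. The limit diffusions

Let $\mathcal M(\beta)$ be the set of laws $P$ with the following three properties.

**(M.1)** $X$ is a stationary Markov process whose marginal law is Lebesgue measure.

**(M.2)** $W_t=X_t-X_0-\int_0^t\beta(X_s)\,ds$ is a Brownian motion in the filtration of $X$.

**(M.3)** For every $T$, the process $(X_{T-t})_{t\le T}$ satisfies (M.2) with $-\beta$ in place of $\beta$.

For such a law, the transition semigroup $P_t$ is strongly continuous on $L^2(\mathbb T)$, because the paths are continuous. Consequently the usual augmentation $(\mathcal F_t)$ of the filtration adds only null sets. We put $G=\int_0^\infty e^{-t}P_t\,dt$. For a smooth divergence-free field $\beta'$, let $P^{\beta'}$ be the law of the stationary diffusion with drift $\beta'$.

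**Lemma 5.1.** *Let $\beta_n\to\beta$ in $L^1$ be smooth and divergence-free. Then $(P^{\beta_n})$ is tight, and its limit points lie in $\mathcal M(\beta)$. Along a convergent subsequence, the semigroups $P_t^n$ converge strongly in $L^2$.*

*Proof.* For $s<t\le T$,

$$
\Big|\int_s^t\beta_n(X_r)\,dr\Big|\le R(t-s)+\int_0^T\big(|\beta_n|1_{\{|\beta_n|>R\}}\big)(X_r)\,dr.
$$

The mean of the last term tends to zero as $R\to\infty$, uniformly in $n$. This gives tightness.

Since all marginals are uniform, we may approximate $\beta$ in $L^1$ by continuous fields and pass to the limit in (M.2). The reversal of $P^{\beta_n}$ is $P^{-\beta_n}$, so (M.3) also passes to the limit.

For continuous $h$, tightness gives $\sup_{n,t}\|P^n_{t+s}h-P_t^nh\|_2\to0$ as $s\to0$. The energy identity gives $\int_0^\infty\|\nabla P_t^nh\|_2^2\,dt\le\|h\|_2^2$. Thus $P_t^nh$ is uniformly close to its averages over short time intervals, and these averages are bounded in $W^{1,2}$. So $(P_t^nh)_n$ is relatively compact in $L^2$.

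Convergence of the laws gives weak convergence of $P_t^nh$, which is therefore strong. The product formula for the finite-dimensional distributions now passes to the limit, and (M.1) follows. ∎

**Lemma 5.2.** *Let $P\in\mathcal M(\beta)$, $h\in L^\infty(\mathbb T;\mathbb R^m)$, $v=Gh$ and $F=h-v$. Then $v\in W^{1,2}(\mathbb T)$, and $(v,F)$ is dissipative. A càdlàg version $Y$ of $v(X)$ satisfies*

$$
dY_t=-F(X_t)\,dt+\nabla v(X_t)\,dW_t+dN_t,\tag{5.1}
$$

*where $N$ is a square-integrable martingale orthogonal to $W$, with $N_0=0$.*

*Proof.* By the Markov property, $M_t=v(X_t)-v(X_0)+\int_0^tF(X_s)\,ds$ is a martingale. Take a càdlàg version, and let $dM=Z\,dW+dN$ be its Kunita–Watanabe decomposition. By (M.1),

$$
\frac1\delta E\Big[\int_t^{t+\delta}Z_s\,ds\,\Big|\,\mathcal F_t\Big]=\frac1\delta E\big[(M_{t+\delta}-M_t)\otimes(W_{t+\delta}-W_t)\,\big|\,\mathcal F_t\big]
$$

is a function of $X_t$, and this function does not depend on $t$. As $\delta\to0$, the left side converges to $Z_t$ in $L^2(dt\otimes P)$ on bounded intervals. So $Z_t=\zeta(X_t)$ for some $\zeta\in L^2(\mathbb T)$.

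We identify $\zeta$ by time reversal. Let $\phi$ and $\psi$ be smooth scalar functions. The semimartingale $\phi(X)Y$ has drift $(vL\phi-\phi F+\zeta\nabla\phi)(X)$. Hence

$$
\sum_{k<n}E\big[\psi(X_{k/n})\big((\phi v)(X_{(k+1)/n})-(\phi v)(X_{k/n})\big)\big]\to\int\psi\,(vL\phi-\phi F+\zeta\nabla\phi).
$$

By stationarity and (M.3), the sum equals

$$
nE\big[(\phi v)(X_{1/n})\big(\psi(X_0)-\psi(X_{1/n})\big)\big]=n\int_0^{1/n}\!\!\int P_s(\phi v)\,L^*\psi\,dx\,ds.
$$

Since $L^*\psi\in L^1$ and $v$ is bounded, it follows that

$$
\int\psi\,(vL\phi-\phi F+\zeta\nabla\phi)=\int\phi v\,L^*\psi.
$$

Subtract the same identity for the pair $(1,\phi\psi)$. The terms containing $\beta$ cancel, and we obtain

$$
\int\psi\,\zeta\nabla\phi=-\int v\operatorname{div}(\psi\nabla\phi).
$$

The fields $\psi\nabla\phi$ span all smooth vector fields on $\mathbb T$. Thus $\zeta=\nabla v$, which proves (5.1).

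Let $\Phi$ be an entropy and $w=\nabla_z\Phi(\cdot,v)$. Apply Itô's formula to $\Phi(X_t,Y_t)$, whose mean is constant. By convexity, the second-order and jump terms produced by $N$ are nonnegative. Therefore, with the derivatives of $\Phi$ evaluated at $(x,v(x))$,

$$
0\ge\int\Big[\tfrac12\Delta_x\Phi+\beta\cdot\nabla_x\Phi-w\cdot F+\sum_i\partial_{x_i}\nabla_z\Phi\cdot\partial_iv+\tfrac12\sum_iD_z^2\Phi(\partial_iv,\partial_iv)\Big]dx.
$$

The identity $\int\operatorname{div}[(\nabla_x\Phi)(x,v)]=0$ turns this into (2.2). ∎

**Theorem 5.3.** *A law $P$ belongs to $\mathcal M(\beta)$ if and only if $P^{\beta_n}\to P$ weakly for some smooth divergence-free fields $\beta_n\to\beta$ in $L^1(\mathbb T)$.*

*Proof.* One direction is Lemma 5.1. Conversely, let $P\in\mathcal M(\beta)$, and choose bounded functions $h_1,h_2,\dots$ that are dense in $L^2$. Apply Lemma 5.2 and Theorem 4.1 to the vector $h=(h_1,\dots,h_m)$. This gives a smooth divergence-free field $\beta_m$ with

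$$
\|\beta_m-\beta\|_1+\max_{i\le m}\|G^{\beta_m}h_i-Gh_i\|_1\le1/m.
$$

The resolvents are contractions on $L^2$ and on $L^\infty$. Hence $G^{\beta_m}\to G$ strongly in $L^2$. By the Trotter–Kato theorem, the semigroups converge strongly, so the finite-dimensional distributions converge. Tightness holds by Lemma 5.1. ∎

### 5.2. BSDEs with random terminal times

Let $D$ be a Lipschitz domain with $\bar D\subset(-\frac12,\frac12)^d$, regarded as a subset of $\mathbb T$. Let $\tau$ be the first exit time of $X$ from $D$. Functions in $\varphi+H$ are extended by $\varphi$ off $D$. We say that $u\in\varphi+H$ *solves the BSDE under $P$* if, for each $t$, almost surely

$$
u(X_{t\wedge\tau})=\varphi(X_\tau)+\int_{t\wedge\tau}^\tau f(\cdot,u,\nabla u)(X_s)\,ds-\int_{t\wedge\tau}^\tau\nabla u(X_s)\cdot dW_s-(N_\tau-N_{t\wedge\tau}),\tag{5.2}
$$

where $N$ is an $L^2$-bounded martingale orthogonal to $W$.

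**Theorem 5.4.** *Assume (H.1) and (H.2), and suppose that $\beta$ is square integrable in a neighbourhood of $\partial D$. For every $P\in\mathcal M(\beta)$ there is exactly one $u^P\in\varphi+H$ that solves the BSDE under $P$. The functions $u^P$, $P\in\mathcal M(\beta)$, are precisely the entropy solutions of (1.1).*

*Proof.* By Theorem 5.3, choose $P^n=P^{\beta_n}\to P$. The maximum estimate bounds the solutions in $H$ of $\frac12\Delta e\pm\beta_n\cdot\nabla e=-1$ uniformly in $n$. Consequently

$$
E^n\tau^2\le C,\qquad E^n\int_0^\tau|h(X_s)|\,ds\le C\|h\|_{L^1(D)}.\tag{5.3}
$$

By lower semicontinuity, these bounds also hold under $P$.

Next we show that $\tau$ is $P$-almost surely a continuous functional of the path. The assumption on $\beta$ and the Cauchy–Schwarz inequality give $\int_\tau^{\tau+t}\beta(X_s)\,ds=o(\sqrt t)$ on $\{X_0\in D\}$. By the zero–one law, $(W_{\tau+t}-W_\tau)/\sqrt t$ clusters at every point of $\mathbb R^d$ as $t\downarrow0$. The exterior cone condition thus forces $X$ to leave $\bar D$ immediately after $\tau$. This gives the continuity.

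*Existence.* By Theorem 4.2(i), along a subsequence $u_n=u^{\beta_n}$ converges in $W^{1,1}$ to an entropy solution $u$. Then $f_n=f(\cdot,u_n,\nabla u_n)$ converges in $L^1$ to $f(\cdot,u,\nabla u)$. For the smooth drift $\beta_n$, the Fukushima decomposition gives, as in [22],

$$
M^n_t:=u_n(X_{t\wedge\tau})-u_n(X_0)+\int_0^{t\wedge\tau}f_n(X_s)\,ds=\int_0^{t\wedge\tau}\nabla u_n(X_s)\cdot dW^n_s,
$$

where $W^n$ is the Brownian motion that drives $P^n$.

By (5.3), the martingales $M^n$ are uniformly bounded in $L^2$. The processes $M^n_tW^n_t-\int_0^{t\wedge\tau}\nabla u_n(X_s)\,ds$ are also martingales, and they are uniformly integrable at each fixed time. Approximate the integrable functions involved by continuous ones, using (5.3) and the uniform marginals. Both martingale properties then pass to the limit.

Thus the process $M$ defined from $u$ in the same way is an $L^2$-bounded $P$-martingale, with $\langle M,W\rangle_t=\int_0^{t\wedge\tau}\nabla u(X_s)\,ds$. This is (5.2), with $N=M-\int_0^{\cdot\wedge\tau}\nabla u(X_s)\cdot dW_s$.

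*Uniqueness.* Let $u$ and $u'$ both solve the BSDE. Put $e=u-u'$ and $h=\mathcal N(u)-\mathcal N(u')$. Then $e(X_0)=E[\int_0^\tau h(X_s)\,ds\mid X_0]$.

By (5.3) and the continuity of $\tau$, the function $e$ is the weak limit of the solutions $e_n\in H$ of $\frac12\Delta e_n+\beta_n\cdot\nabla e_n=-h$. Since $\mathcal E(e_n,e_n)=\langle h,e_n\rangle$, we get $\mathcal E(e,e)\le\langle h,e\rangle$. By (H.2), $e=0$.

Finally, let $u$ be any entropy solution. The fields supplied by Theorem 4.2(ii) are defined on $\mathbb T$ and converge to $\beta$ in $L^1(\mathbb T)$. By Lemma 5.1, a subsequence of their laws converges to some $P\in\mathcal M(\beta)$. The existence argument shows that $u=u^P$. ∎

### 5.3. A particular case

We apply the results to the point singularities introduced by Zhikov [23]. Let $D=B(0,1/8)$ and $\varphi=0$, and write $x=r\omega$ with $|\omega|=1$. Take

$$
\beta(x)=\sigma(\omega)\,x/|x|^d,
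$$

where $\sigma$ is smooth and has mean zero on the sphere. This field is divergence-free, and it lies in $L^s_{\rm loc}$ for $s<d/(d-1)$. By (F.2), it can be cut off away from $\bar D$ to give a divergence-free field on $\mathbb T$.

Let $\psi$ be a smooth function on the sphere such that $\sigma=1$ on the support of $\nabla\psi$. With $\Delta_S$ the spherical Laplacian, put

$$
\psi_1=-\frac{\Delta_S\psi}{2(d-2)},\qquad\psi_2=-\frac{(\Delta_S+2(d-2)^2)\psi_1}{4(d-2)},\qquad u_\psi=\kappa\,(\psi+r^{d-2}\psi_1+r^{2d-4}\psi_2),
$$

where $\kappa\in C_c^\infty(D)$ equals $1$ near $0$. Then $u_\psi\in H_b$. The terms of order $r^{-2}$ and $r^{d-4}$ in $Lu_\psi$ cancel. So $f_\psi=-Lu_\psi$, computed away from the origin, is bounded.

Integrate by parts outside a small ball and let its radius tend to zero. With $w=\partial_z\Phi(\cdot,u_\psi)$, this gives

$$
\int f_\psi w-\mathcal E(u_\psi,w)-\int\beta\cdot(\nabla_x\Phi)(x,u_\psi)=\int_{S^{d-1}}\sigma\,\Phi(0,\psi)\,d\omega.\tag{5.4}
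$$

Below we take $\sigma=1-\sum c_j\varrho_j$. The functions $\varrho_j\ge0$ are smooth, have mean one, and are supported inside disjoint open caps on which $\psi$ is constant.

**The energy identity does not imply approximability.** Use four caps on which $\psi$ takes distinct values. Solving a Vandermonde system, choose the $c_j$ so that $\int\sigma\psi^k=0$ for $k=0,1,2$ and $\int\sigma\psi^3=1$.

By (5.4), $u_\psi$ is a weak solution, and it satisfies both the global and the local energy identity. However, (5.4) is negative for a convex $\Phi$ that equals $Cz^2-z^3$ on the range of $\psi$. So $u_\psi$ is not an approximation solution. For $d=3$ the drift belongs to $L^{2d/(d+2)}$, so this answers the question in [6] in the negative.

**The martingale representation theorem can fail.** Use two small antipodal caps, with $c_1=c_2=\frac12$. Let $\psi$ be odd, equal to $1$ and $-1$ on the two caps, with $|\psi|\le2$ and with the mean of $|\psi|$ greater than $1$.

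Jensen's inequality, applied to the even convex function $\Phi(0,z)+\Phi(0,-z)$, shows that (5.4) is nonnegative. It is positive for $\Phi=z^2$. Thus $(u_\psi,f_\psi)$ is dissipative, both on $D$ and on $\mathbb T$.

By Theorem 4.1 and Lemma 5.1, there is $P\in\mathcal M(\beta)$ with $G(u_\psi+f_\psi)=u_\psi$. In (5.1), stationarity of $Y^2$ gives

$$
EN_1^2=2\Big(\int f_\psi u_\psi-\mathcal E(u_\psi,u_\psi)\Big)>0.
$$

So the filtration of this limit of smooth diffusions carries a nonzero martingale orthogonal to $W$. The representation theorem [22, Theorem 2.1] therefore does not extend to integrable drifts.

**The choice of approximation matters.** In the last example, let $\psi'$ have the same properties as $\psi$, but with the opposite values on the two caps. Let it agree with $\psi$ outside the doubled caps. If the caps are small, then $\int\sigma(\psi-\psi')^2<0$.

Hence $u_\psi$ and $u_{\psi'}$ are entropy solutions for their respective right sides, while their difference is not an entropy solution for $f_\psi-f_{\psi'}$. Each of them is attained by some sequence of smooth drifts, but by linearity no single sequence attains both.
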